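\documentclass{article}

\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage{hyperref}
\usepackage{fullpage}

\newcommand{\cK}{\mathscr{K}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\Wbar}{\overline{W}}
\newcommand{\BAR}{\mathrm{Bar}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{mainagain}{Theorem~\ref{main}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{A recognition theorem for parametrized topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we determine which higher groups are topological groups, up to
genuine homotopy equivalence and with no CW hypothesis. Our main result says
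that a grouplike monoid in the category of spaces over $B$ is equivalent to a
group over $B$ if and only if its underlying space is a homotopy retract of a
space with a Mal'cev operation. No compatibility between this operation and
the multiplication is required. As a consequence we characterize the spaces
which carry a universal principal bundle. This gives necessary and sufficient
conditions in classical theorems of Milnor and Fadell, both of which fail for
the suspension of the Cantor set. For a simplicial parametrized group $G$ we
show that if any parametrized group has the same classifying space as $G$, then
the geometric realization $|G|$ does. Finally, gerbes with locally compact
abelian band $A$ are classified by ordinary principal bundles exactly when $A$
is a Lie group.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Gamma$ be a topological group. Numerable principal $\Gamma$-bundles on a
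space $X$ are classified by the set $[X,\bB\Gamma]$ of homotopy classes of maps
into the classifying space of $\Gamma$. Conversely, for any connected pointed
space $Y$ one may regard $[X,Y]$ as a non-abelian cohomology set, whose
elements are `higher torsors' under the loop space $\Omega Y$. Gerbes,
principal $2$-bundles and torsors under simplicial topological groups are all
studied in this way. A basic question about such a theory is whether it is the
theory of ordinary principal bundles for some group. For $2$-groups and for
simplicial parametrized groups this question is the subject of
\cite{BS} and \cite{St}.

When $Y$ is a CW complex the answer is always yes, by the constructions of
Milnor \cite{Milnor} and Kan \cite{Kan}. Thus every loop space is {\em weakly}
equivalent to a group. A weak equivalence, however, controls $[X,Y]$ only for
$X$ of CW homotopy type. For instance, the $p$-adic integers are weakly
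equivalent to a discrete group, although the two groups have different
principal bundles on compact metric spaces. To treat general spaces $X$, and
families of groups which vary in an arbitrary way over a base $B$, one has to
work with genuine, and indeed fiberwise, homotopy equivalences. In this paper
we answer the question in that setting.

Let $\cK$ be the category of $k$-spaces, let $B$ be a weak Hausdorff $k$-space,
and let $\cK_{/B}$ be the category of spaces over $B$. Groups and monoids
will always be group and monoid objects in $\cK_{/B}$. In particular, when $B$
is a point, products carry the $k$-topology. A monoid $M$ is {\em grouplike} if
there is a map $\nu\colon M\to M$ such that $x\mapsto x\nu(x)$ and
$x\mapsto\nu(x)x$ are fiberwise homotopic to the unit. Moore loop spaces are
the standard examples. Two monoids are {\em equivalent} if they are joined by a
chain of homomorphisms which are fiberwise homotopy equivalences.

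A {\em Mal'cev operation} on a space $Y$ over $B$ is a map
$m\colon Y\times_BY\times_BY\to Y$ over $B$ satisfying
\[
m(x,y,y)=x=m(y,y,x).
\]
A group has the Mal'cev operation $xy^{-1}z$. We say that a space over $B$ is
{\em of Mal'cev type} if it is a fiberwise homotopy retract of a space with a
Mal'cev operation. To every monoid $M$ we will attach, functorially, a monoid
$W(M)$, a group $G(M)$ and homomorphisms $M\leftarrow W(M)\to G(M)$, the first
of which is a fiberwise homotopy equivalence. Our main result is the following.

\begin{theorem}
\label{main}
Let $M$ be a grouplike monoid in $\cK_{/B}$. The following are equivalent.
\begin{enumerate}
\item $M$ is equivalent to a group in $\cK_{/B}$.
\item The underlying space of $M$ is of Mal'cev type.
\item The homomorphism $W(M)\to G(M)$ is a fiberwise homotopy equivalence.
\end{enumerate}
\end{theorem}

Condition 2 does not mention the multiplication of $M$. So if a loop space is
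homotopy equivalent to a group merely as a space, then its loop structure is
realized by a group, in general a different one. There are no cofibration or
local triviality hypotheses, and $B$ need not be paracompact.

We turn to applications, beginning with the case where $B$ is a point. A
{\em Dold space} is a space with a numerable open cover by sets whose
inclusions are null-homotopic. Every classifying space $\bB\Gamma$ is a path
connected Dold space. By a {\em fiber bundle} we mean a bundle associated to a
numerable principal bundle.

\begin{theorem}
\label{milnor}
Let $X$ be a path connected, weak Hausdorff Dold space. The following are
equivalent.
\begin{enumerate}
\item There is a numerable principal bundle on $X$ with contractible total
space.
\item Every Hurewicz fibration over $X$ is fiber homotopy equivalent to a fiber
bundle.
\item The path fibration of $X$ is fiber homotopy equivalent to a fiber bundle.
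\item $\Omega X$ is of Mal'cev type.
\end{enumerate}
These conditions hold if the diagonal of $X$ is a cofibration, and they pass to
homotopy retracts. They fail for the suspension of the Cantor set.
\end{theorem}

For locally finite polyhedra, statement 1 is Milnor's theorem and statement 2
is a theorem of Fadell \cite{Fadell}.

Next let $G$ be a simplicial group in $\cK_{/B}$. Its classifying space $\bB G$
is the fat realization of its bisimplicial nerve. For the relation between
such realizations and concordance classes of cocycles see \cite{BBK,Segal78}.
There is a canonical map $\bB G\to\bB|G|$, where the group $|G|$ is the
fiberwise geometric realization of $G$.

\begin{theorem}
\label{simplicial}
Let $G$ be any simplicial group in $\cK_{/B}$. The following are equivalent.
\begin{enumerate}
\item There is a pointed fiberwise homotopy equivalence $\bB G\simeq\bB\Gamma$
for some group $\Gamma$ in $\cK_{/B}$.
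\item The fiberwise loop space $\Omega\bB G$ is of Mal'cev type.
\item The map $\bB G\to\bB|G|$ is a fiberwise homotopy equivalence.
\end{enumerate}
These conditions hold if every $G_n$ is well sectioned.
\end{theorem}

Thus when the group $|G|$ used in \cite{BS,St} fails, no other group can take
its place. Such failures occur for familiar cohomology theories. In the next
statement $\underline{A}$ is the sheaf of continuous $A$-valued functions, and
$H(X,G)=[1,\Wbar G]$ is the hyper-\v{C}ech cohomology of \cite{St}, formed in
the homotopy category of simplicial presheaves on $X$ with stalkwise weak
equivalences.

\begin{theorem}
\label{examples}
\leavevmode
\begin{enumerate}
\item Let $A$ be a locally compact Hausdorff abelian group. The functor
$H^2(-,\underline{A})$ on compact Hausdorff spaces is isomorphic to
$\check{H}^1(-,\Gamma)$ for some group $\Gamma$ if and only if $A$ is a Lie
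group.
\item Let $G$ be the discrete simplicial group $\bigoplus_{k\geq1}K(\ZZ,k)$. The
functor $H(-,G)$ on compact metrizable spaces is not isomorphic to
$\check{H}^1(-,\Gamma)$ for any group $\Gamma$.
\end{enumerate}
\end{theorem}

By the second statement, the comparison in Theorem 1.1 of \cite{St} cannot be a
natural bijection for all compact metrizable base spaces. The reason is the
difference between descent and hyperdescent, for which see Section 6.5.4 of
\cite{Lurie}. We make no use of that comparison.

Let us indicate what we owe to earlier work. The correspondence between
topological {\em monoids} and spaces, up to genuine homotopy equivalence, is
developed by Vogt in \cite{Vogt}; our concern is the further passage from
monoids to groups. Classifying spaces of parametrized groups are studied in
\cite{RS}. The group $G(M)$ is a topological form of the simplicial
localization of Dwyer and Kan \cite{DK}. Mal'cev operations originate in
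\cite{Malcev}. Sipacheva \cite{Sipacheva} showed that a compact Hausdorff space
with such an operation is a retract of a topological group; see also
\cite{GRS}. These results concern retractions of spaces and do not realize a
given loop structure. The formula in Lemma~\ref{retracts} below is the one by
which simplicial groups, and more generally simplicial Mal'cev algebras
\cite{CKP}, are shown to satisfy the Kan condition.

The difficulty in proving Theorem~\ref{main} is that a free group is built by
gluing along diagonals, and a geometric realization by gluing along
degeneracies. These are not cofibrations in general, so the usual gluing
arguments do not apply. They are, however, inclusions of unions of compatible
retracts, and we show that such an inclusion behaves like a cofibration when it
is mapped into a space with a Mal'cev operation. An induction along the Cayley
tree of a free group then shows that these spaces cannot distinguish $W(M)$
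from $G(M)$. If $M$ is itself of Mal'cev type, the Yoneda lemma finishes the
proof.

The paper is arranged as follows. Section~\ref{sec:background} fixes
conventions and recalls some constructions. Section~\ref{sec:malcev} develops
homotopy theory relative to Mal'cev spaces. In Section~\ref{sec:applications}
we prove Theorems~\ref{milnor}, \ref{simplicial} and \ref{examples}, assuming
Theorem~\ref{main} for the first of them. Section~\ref{sec:proof}, which does
not depend on Section~\ref{sec:applications}, contains the proof of
Theorem~\ref{main}.

\section{Background}
\label{sec:background}

\subsection{Parametrized spaces}

Unless we say otherwise, all spaces, maps, products and homotopies are over
$B$, and $*$ denotes the terminal object $B$. Objects of $\cK_{/B}$ are not
required to satisfy a separation axiom. Colimits are formed as in the category
of topological spaces, by giving the colimit of the underlying sets the final
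topology. The category $\cK_{/B}$ is cartesian closed (Section 1.3 of
\cite{MS}), and we write $Y^X$ for the fiberwise mapping space. In particular
$X\times-$ preserves colimits, and a product of quotient maps is a quotient
map.

We use the $f$-model structure on $\cK_{/B}$ (Theorem 5.2.8 of \cite{MS}; see
\cite{BR} for the factorizations). Its weak equivalences, which we call simply
{\em equivalences}, are the fiberwise homotopy equivalences. Its
{\em fibrations} are the maps with the fiberwise covering homotopy property.
Every object is fibrant and cofibrant, and the model structure is topological,
hence simplicial. We write $[X,Y]$ for the set of homotopy classes of maps.

\subsection{Realizations and bar constructions}

For a simplicial space $X$ we write $|X|$ for the geometric realization and
$\|X\|$ for the fat realization, in which the degeneracies are ignored. The
functor $|-|$ preserves colimits and finite products, and takes simplicial
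homotopies to homotopies. The functor $\|-\|$ takes levelwise equivalences to
equivalences, by induction over the skeleta.

If a monoid $W$ acts on the right of $M$ and on the left of $S$, we put
\[
\BAR(M,W,S)=\|\,[p]\mapsto M\times W^p\times S\,\|,\qquad \bB W=\BAR(*,W,*).
\]
This construction preserves equivalences in all three variables. The canonical
maps $\BAR(W,W,S)\to S$ and $\BAR(M,W,W)\to M$ are equivalences, by the usual
extra degeneracies.

For a group $\Gamma$ the map $\BAR(*,\Gamma,\Gamma)\to\bB\Gamma$ is a numerable
principal bundle. Indeed, let $U_k\subset\bB\Gamma$ consist of the points whose
simplex coordinate lies in the open star, in the barycentric subdivision, of
the barycenter of a $k$-face. These sets are pulled back from an open cover of
the CW complex $\|\Delta[0]\|$, and the first vertex of the $k$-face
trivializes the bundle over $U_k$. As the total space is equivalent to $*$, we
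obtain
\begin{equation}
\label{loops}
\Omega\bB\Gamma\simeq\Gamma .
\end{equation}

\subsection{Free monoids and free groups}

The free monoid on a space $A$ is $T(A)=\coprod_{k\geq0}A^k$. Let $A^{-1}$ be a
second copy of $A$, and let $V_k=(A\sqcup A^{-1})^k$ be the space of words of
length $k$. The free group $F(A)$ is the quotient of $\coprod_kV_k$ by free
reduction. Its multiplication is continuous because products of quotient maps
are quotient maps. We write $[w]$ for the class of a word $w$. The fiber of
$F(A)$ over $b\in B$ is, as a set, the free group on the set $A_b$.

Suppose that $T(A)$ acts on the right of $M$ and on the left of $S$. Define
\[
C(M,A,S)=\bigl((M\times S)\sqcup(M\times A\times S\times I)\bigr)/\!\sim,
\]
where $(x,a,s,0)\sim(xa,s)$ and $(x,a,s,1)\sim(x,as)$. This is a homotopy
coequalizer, so it preserves equivariant maps which are equivalences.

\begin{lemma}
\label{bar}
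The spaces $\BAR(M,T(A),S)$ and $C(M,A,S)$ are joined by a chain of
equivalences under $M\times S$.
\end{lemma}

\begin{proof}
Write $T=T(A)$. The space $C(T,A,S)$ is the union of the mapping cylinders of
the maps $\cdots\to A^2\times S\to A\times S\to S$. Hence the $T$-equivariant
map $C(T,A,S)\to S$ given by the action is an equivalence. The required chain
is
\[
\BAR(M,T,S)\leftarrow\BAR(M,T,C(T,A,S))\cong C(\BAR(M,T,T),A,S)\to C(M,A,S).
\qedhere
\]
\end{proof}

\section{Homotopy theory relative to Mal'cev spaces}
\label{sec:malcev}

In this section we introduce the equivalences and cofibrations which are seen
by {\em Mal'cev spaces}, that is, by spaces equipped with a Mal'cev operation.
If $Y$ is a Mal'cev space then so is $Y^X$ for any $X$, under the pointwise
operation.

\subsection{Mal'cev equivalences and Mal'cev cofibrations}

\begin{definition}
A map $S\to E$ is a {\em Mal'cev equivalence} (respectively a {\em Mal'cev
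cofibration}) if $Y^E\to Y^S$ is an equivalence (respectively a fibration) for
every Mal'cev space $Y$. A space $Y$ is {\em local} if $Y^E\to Y^S$ is an
equivalence for every Mal'cev equivalence $S\to E$.
\end{definition}

\begin{lemma}
\label{formal}
\leavevmode
\begin{enumerate}
\item Mal'cev equivalences contain the equivalences and have the two out of
three property.
\item The class of maps which are both Mal'cev cofibrations and Mal'cev
equivalences is closed under pushouts and countable composition.
\item Spaces of Mal'cev type are local. Homotopy retracts and homotopy limits
of local spaces are local.
\item A Mal'cev equivalence between local spaces is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement is clear. The second holds because $Y^{(-)}$ takes colimits
to limits, and acyclic fibrations are closed under pullbacks and limits of
towers. The third holds because $(-)^X$ preserves homotopy retracts and
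homotopy limits. For the fourth, a Mal'cev equivalence $S\to E$ induces a
bijection $[E,Y]\to[S,Y]$ for every local $Y$, and we apply this to $Y=S$ and
$Y=E$.
\end{proof}

\subsection{A criterion for Mal'cev cofibrations}

The next lemma is our source of Mal'cev cofibrations which are not
cofibrations.

\begin{lemma}
\label{retracts}
Let $r_1,\dots,r_k$, where $k\geq1$, be idempotent self-maps of a space $E$,
with images $R_1,\dots,R_k$. Suppose that $r_j(R_i)\subset R_i$ whenever $i<j$.
Give $S=R_1\cup\dots\cup R_k$ the quotient topology from $\coprod_iR_i$. Then
$S\to E$ is a Mal'cev cofibration.
\end{lemma}

\begin{proof}
Let $Y$ be a Mal'cev space and let $f\colon S\to Y$ be a map. Define
$g_j\colon E\to Y$ by
\[
g_1=fr_1,\qquad g_j=m(g_{j-1},\,g_{j-1}r_j,\,fr_j).
\]
We claim that $g_j=f$ on $R_1\cup\dots\cup R_j$. On $R_j$ the first two
arguments of $m$ agree, so $g_j=f$ there. If $x\in R_i$ with $i<j$, then
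$r_j(x)\in R_i$. By induction the last two arguments agree at $x$, and so
$g_j(x)=g_{j-1}(x)=f(x)$.

Thus $g_k$ extends $f$. The same formula applies to the evaluation map
$Y^S\times S\to Y$, and gives a section $e$ of the restriction map
$Y^E\to Y^S$. Now let $g\colon P\to Y^E$ be a map, and let
$f_t\colon P\to Y^S$ be a homotopy which starts at the restriction of $g$. Then
$m(g,ef_0,ef_t)$ is a lift of $f_t$ which starts at $g$.
\end{proof}

As a first application we show that every simplicial space is proper, as far as
Mal'cev spaces can tell.

\begin{proposition}
\label{realization}
Geometric realization takes levelwise Mal'cev equivalences of simplicial spaces
to Mal'cev equivalences. For every simplicial space $X$, the map
$\|X\|\to|X|$ is a Mal'cev equivalence.
\end{proposition}

\begin{proof}
For $n\geq1$ the latching object $L_nX$ is the union of the retracts
$s_iX_{n-1}\subset X_n$, $0\leq i<n$, with the quotient topology. The
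idempotents $r_j=s_jd_{j+1}$ satisfy $r_js_i=s_is_{j-1}d_j$ for $i<j$. So
$L_nX\to X_n$ is a Mal'cev cofibration by Lemma~\ref{retracts}. This says that
the cosimplicial space $Y^{X_\bullet}$ is Reedy fibrant for every Mal'cev space
$Y$. Its total object is $Y^{|X|}$. The first statement follows, since
totalization preserves levelwise equivalences between Reedy fibrant objects.

Similarly $Y^{\|X\|}$ is the object of cosimplicial maps from
$\|\Delta[\bullet]\|$ to $Y^{X_\bullet}$. Here we regard $\|\Delta[n]\|$ as the
simplicial set obtained from $\Delta[n]$ by forgetting the degeneracies and
adjoining new ones freely. The map $\|\Delta[\bullet]\|\to\Delta[\bullet]$ is a
levelwise weak equivalence. Both cosimplicial simplicial sets are Reedy
cofibrant, because the two coface maps out of degree zero have empty equalizer.
The second statement follows; see Sections 15.9 and 18.4 of \cite{Hirschhorn}.
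\end{proof}

We will also need the following elementary property.

\begin{lemma}
\label{collapse}
Let $B$ be a point, let $Y$ be of Mal'cev type, and let $Z_0$ be a retract of
$Z$. If $g\colon Z\to Y$ is null-homotopic on $Z_0$, then $g$ is homotopic to a
map which is constant on $Z_0$.
\end{lemma}

\begin{proof}
The property passes to homotopy retracts of $Y$, so we may assume that $Y$ is a
Mal'cev space. Let $r\colon Z\to Z_0$ be a retraction. Then $gr$ is homotopic
to a constant map $y$. The map $m(g,gr,y)$ is constant on $Z_0$ and is
homotopic to $m(g,y,y)=g$.
\end{proof}

\section{Classifying spaces and non-abelian cohomology}
\label{sec:applications}

\subsection{Universal bundles}

In this subsection $B$ is a point, and we prove Theorem~\ref{milnor}. We use
two results of Dold \cite{Dold}. A map which is shrinkable over each member of
a numerable cover is shrinkable, and hence is a homotopy equivalence (Corollary
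3.2). A fiber preserving map of Hurewicz fibrations which is a homotopy
equivalence is a fiber homotopy equivalence (Theorem 6.1).

\begin{proposition}
The four conditions of Theorem~\ref{milnor} are equivalent.
\end{proposition}

\begin{proof}
$1\Rightarrow2$. Let $E\to X$ be a numerable principal $\Gamma$-bundle with $E$
contractible, and let $p\colon Z\to X$ be a Hurewicz fibration. Then $\Gamma$
acts on $F=E\times_XZ$. Let $p'\colon Z'=(E\times F)/\Gamma\to X$ be the
associated bundle with fiber $F$. The other projection
$q\colon Z'\to F/\Gamma=Z$ is a numerable bundle with fiber $E$, so it is a
homotopy equivalence. For the same reason the two projections
$(E\times E)/\Gamma\to X$ are homotopy equivalences. They have a common
section, so they are homotopic. Hence $pq\simeq p'$. Since $p$ is a fibration,
$q$ is homotopic to a map over $X$, which is then a fiber homotopy equivalence.

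$2\Rightarrow3$ is trivial.

$3\Rightarrow4$. Suppose that the path fibration is fiber homotopy equivalent
to $E\times_\Gamma F$. Parallel transport in $E$ gives a map
$\Omega X\to\Gamma$. Its composite with an orbit map $\Gamma\to F$ is the
connecting map of the fibration $E\times_\Gamma F\to X$. This is a homotopy
equivalence because the total space is contractible. So $\Omega X$ is a
homotopy retract of $\Gamma$.

$4\Rightarrow1$. Let $M$ be the Moore loop space of $X$, and let $P$ be the
contractible space of Moore paths starting at the base point. We recall why
$X\simeq\bB M$. The end point map $P\to X$ has a section over any
null-homotopic open set $U$. This section gives an $M$-equivariant map
$M\times U\to P|_U$, which is a homotopy equivalence over $U$. Hence
$\BAR(*,M,P)\to X$ is shrinkable over $U$, and therefore
$X\simeq\BAR(*,M,P)\simeq\bB M$.

By Theorem~\ref{main} we have $\bB M\simeq\bB W(M)\simeq\bB G(M)$. The pullback
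of the universal $G(M)$-bundle along a homotopy equivalence $X\to\bB G(M)$ has
contractible total space.
\end{proof}

Condition 4 clearly passes to homotopy retracts of $X$. The next two lemmas
complete the proof of Theorem~\ref{milnor}.

\begin{lemma}
If the diagonal of $X$ is a cofibration, then $Y=\Omega X$ has a Mal'cev
operation.
\end{lemma}

\begin{proof}
A neighborhood deformation of $X\times X$ into the diagonal can be applied
pointwise to pairs of loops, so the diagonal of $Y$ is a closed cofibration.
Let $D_1=\{(y,y,x)\}$ and $D_2=\{(x,y,y)\}$ in $Y^3$. The inclusions of $D_1$,
$D_2$ and $D_1\cap D_2$ in $Y^3$ are closed cofibrations, and hence so is that
of $D_1\cup D_2$ \cite{Lillig}. Let $m'(x,y,z)=x\cdot\bar y\cdot z$, where
$\bar y$ is the reverse of $y$. Cancellation of loops gives, on each $D_i$, a
homotopy from $m'$ to the map prescribed by the Mal'cev identities. On
$D_1\cap D_2$ both homotopies are given by paths in the convex space of maps
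$I\to I$ fixing $0$ and $1$. They are therefore homotopic relative to their
ends. As $D_1\cap D_2\to D_2$ is a closed cofibration, we may alter the second
homotopy so that the two agree there. Extending the resulting homotopy from
$D_1\cup D_2$ to $Y^3$ deforms $m'$ to a Mal'cev operation.
\end{proof}

\begin{lemma}
Let $SK$ be the unreduced suspension of the Cantor set $K$. Then $SK$ is a path
connected Dold space, and $\Omega SK$ is not of Mal'cev type.
\end{lemma}

\begin{proof}
The first statement holds because $SK$ is compact metrizable and is the union
of two open cones. For $a\in K$ let $\gamma_a$ be the meridian through $a$,
starting at the south pole. The map $K\times K\to\Omega SK$ given by
$(a,b)\mapsto\gamma_a\cdot\bar\gamma_b$ is null-homotopic on the diagonal.
Suppose that $\Omega SK$ is of Mal'cev type. By Lemma~\ref{collapse} this map
is homotopic to a map $\delta$ which takes a single value $\ell$ on the
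diagonal.

Say that a loop {\em crosses at} $c\in K$ if it maps some subinterval into the
arc $\{c\}\times[\frac14,\frac34]$, with the two end points going to the two
ends of the arc. By uniform continuity, $\ell$ crosses at only finitely many
points. Choose a non-empty clopen set $U\subset K$ which misses these points.
The loops which cross at some point of $U$ form a closed set, since the space
of subintervals of $I$ is compact and $U$ is closed and totally disconnected.
So for $a\in U$, and for $b\neq a$ close to $a$, the loop $\delta(a,b)$ crosses
at no point of $U$.

Choose a clopen set $V\subset U$ with $a\in V$ and $b\notin V$. Its
characteristic function induces a map $SK\to S\{0,1\}=S^1$. This takes
$\gamma_a\cdot\bar\gamma_b$, and hence also $\delta(a,b)$, to a loop of degree
$\pm1$. Such a loop traverses the arc $\{1\}\times[\frac14,\frac34]$. So
$\delta(a,b)$ crosses at a point of $V$, which is a contradiction.
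\end{proof}

\subsection{Simplicial parametrized groups}

We return to a general base $B$. Pointed spaces are spaces with a section, and
$\Map_*$ denotes the fiberwise space of pointed maps.

\begin{lemma}
\label{delooping}
Let $Z\to Z'$ be a levelwise Mal'cev equivalence of semi-simplicial spaces with
$Z_0=Z'_0=*$. If $Y$ is a pointed space such that $\Omega Y$ is local, then
$\Map_*(\|Z'\|,Y)\to\Map_*(\|Z\|,Y)$ is an equivalence.
\end{lemma}

\begin{proof}
For $p\geq1$ let $P_p$ and $Q_p$ be the spaces of maps $\Delta^p\to Y$ and
$\partial\Delta^p\to Y$ which send all vertices to the base point. Then
$P_p\simeq(\Omega Y)^p$, $Q_1=*$, and
$Q_p\simeq(\Omega Y)^p\times\Omega^{p-1}Y$ for $p\geq2$. All these spaces are
local, by Lemma~\ref{formal}. The skeleta of $\|Z\|$ exhibit
$\Map_*(\|Z\|,Y)$ as the limit of a tower which starts with $*$, and whose
$p$-th map is a pullback of the fibration $P_p^{Z_p}\to Q_p^{Z_p}$. The same
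holds for $Z'$. By induction the two towers are levelwise equivalent, and hence
so are their limits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{simplicial}]
The space $\bB G$ is the fat realization of $[p]\mapsto\|G^p\|$. Up to
equivalence we may replace the contractible space $\|G^0\|$ by $*$. The map
$\bB G\to\bB|G|$ is induced by the maps $\|G^p\|\to|G^p|=|G|^p$, which are
Mal'cev equivalences by Proposition~\ref{realization}.

Condition 1 implies condition 2 by \eqref{loops}. Assume condition 2. Then
Lemma~\ref{delooping} applies both to $Y=\bB G$ and, by \eqref{loops}, to
$Y=\bB|G|$. So $\bB G\to\bB|G|$ induces bijections on pointed homotopy classes
of maps into each of these two spaces, and is therefore an equivalence. Thus
condition 2 implies condition 3. Condition 3 implies condition 1, since both
classifying spaces are well sectioned.

Finally, if every $G_n$ is well sectioned then each simplicial group $G^p$ is a
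proper simplicial space \cite{RS}. The maps $\|G^p\|\to|G^p|$ are then
equivalences, and condition 3 holds.
\end{proof}

\subsection{Gerbes and hyper-\v{C}ech cohomology}

In this subsection $B$ is again a point, and we prove Theorem~\ref{examples}.
We treat its two parts together. For the first we put
\[
h^q(X)=H^{q+1}(X,\underline{A}).
\]
For the second we put $P=\bigoplus_{k\geq1}\ZZ[k]$ and
\[
h^q(X)=\Hom_{D(X)}(\ZZ,P[q]),
\]
where $D(X)$ is the derived category of abelian sheaves on $X$. In the second
case $h^1(X)=H(X,G)$, by the Dold--Kan correspondence \cite{Jardine}.

Let $J=(0,1)$. In both cases the cover of the unreduced suspension $SZ$ by two
open cones $U_\pm$ gives a natural exact sequence
\[
h^0(U_+)\oplus h^0(U_-)\to h^0(Z\times J)\xrightarrow{\ \partial\ }h^1(SZ)
\to h^1(U_+)\oplus h^1(U_-).
\]
In the next lemma `compact' means compact Hausdorff in the first case and
compact metrizable in the second. We use the same letter for a class on $Z$ and
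for its pullback to $Z\times J$.

\begin{lemma}
\label{excision}
Suppose that $h^1\cong\check{H}^1(-,\Gamma)$ on compact spaces. Let $Z_0$ be a
retract of a non-empty compact space $Z$, let $q\colon Z\to Z/Z_0$ be the
quotient map, and let $\xi\in h^0(Z)$ vanish on $Z_0$. Then there is a class
$\xi'\in h^0((Z/Z_0)\times J)$ with $\partial\xi=\partial(q\times1)^*\xi'$.
\end{lemma}

\begin{proof}
The isomorphism matches $0$ with the trivial bundle, since both are pulled back
from a point. The class $\partial\xi$ corresponds to a principal bundle on $SZ$
which is trivial on $SZ_0$. Its clutching function $Z\to\Gamma$ is therefore
null-homotopic on $Z_0$. By Lemma~\ref{collapse} the bundle is pulled back from
$S(Z/Z_0)$. So $\partial\xi=(Sq)^*\eta$ for some $\eta\in h^1(S(Z/Z_0))$. The
inclusion of either open cone in $S(Z/Z_0)$ factors through the closed cone on
$Z/Z_0$. This cone is compact and contractible, so $h^1$ vanishes on it by
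hypothesis. Hence $\eta$ is in the image of $\partial$.
\end{proof}

In both cases every class in $h^0$ is locally zero. In particular $\xi'$
vanishes near the point $(Z_0/Z_0,\frac12)$.

\begin{proof}[Proof of Theorem~\ref{examples}, part 1]
Suppose that $A$ is a Lie group. By \cite{Segal70} there is an exact sequence
of abelian groups $0\to A\to EA\to\Gamma\to0$ in which $EA$ is contractible and
$EA\to\Gamma$ has local sections. The sheaf $\underline{EA}$ is soft on a
compact Hausdorff space, so $H^2(-,\underline{A})\cong\check{H}^1(-,\Gamma)$.

Conversely, suppose that such an isomorphism exists for some $\Gamma$. The
functor $h^0$ classifies principal $A$-bundles, so it vanishes on open cones
and $\partial$ is injective. By Lemma~\ref{excision}, a principal $A$-bundle on
$Z$ which is trivial on a retract $Z_0$ is trivial on a neighborhood of $Z_0$.

Let $N$ be a compact neighborhood of $0$ in $A$. We apply this to
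$Z=S^1\times N$, to $Z_0=S^1\times\{0\}$, and to the bundle obtained from
$I\times N\times A$ by identifying $(0,a,x)$ with $(1,a,x+a)$. We get a smaller
neighborhood $N'$ and a map $s\colon I\times N'\to A$ with $s(1,a)=s(0,a)+a$.
Then $s(t,a)-s(0,a)$ is a null-homotopy of the inclusion $N'\to A$.

In particular the path component of $0$ is an open subgroup. Being connected,
it has the form $\mathbb{R}^n\times L$, where $L$ is compact and path
connected. Some neighborhood of $0$ in $L$ is null-homotopic in $L$. It
contains the annihilator $L'$ of a finitely generated subgroup $\Lambda$ of the
dual group $\hat L$. A null-homotopic character of a compact connected group is
trivial, so the identity component of $L'$ is trivial. Thus $\hat L/\Lambda$ is
a torsion group, and the torsion free group $\hat L$ has finite rank. So $L$ is
metrizable and finite dimensional. A metrizable path connected compact abelian
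group is a torus (Chapter 8 of \cite{HM}). Hence $L$ is a Lie group, and so is
$A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples}, part 2]
Suppose that $h^1\cong\check{H}^1(-,\Gamma)$. A class $\xi\in h^0(X)$ has
components $\xi_k\in H^k(X,\ZZ)$ for $k\geq1$, obtained from the projections
$P\to\ZZ[k]$. In these degrees the boundary map
$H^k(Z\times J,\ZZ)\to H^{k+1}(SZ,\ZZ)$ is injective. So in the situation of
Lemma~\ref{excision} the classes $\xi$ and $(q\times1)^*\xi'$ have the same
components. It follows that there is a single neighborhood of $Z_0$ on which
all the $\xi_k$ vanish.

Let $X=\prod_{k\geq1}S^1$, and let $e_k\in H^1(X,\ZZ)$ be the class of the
$k$-th coordinate. Let $s\colon P\to P$ be the morphism in $D(X)$ whose
restriction to the $k$-th summand is $e_{k+1}\colon\ZZ[k]\to\ZZ[k+1]$. It
induces zero on cohomology sheaves, so $1-s$ is an isomorphism. Regard $e_1$ as
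a morphism $\ZZ\to P$ and put $\omega=(1-s)^{-1}e_1\in h^0(X)$. From
$\omega=e_1+s\omega$ we obtain
\[
\omega_k=\pm e_1e_2\cdots e_k\neq0\qquad\text{for all }k\geq1 .
\]

Now take $Z=X\times X$, let $Z_0$ be the diagonal, and let
$\xi=p_1^*\omega-p_2^*\omega$. Let $\pi_n\colon X\to X$ replace all coordinates
after the $n$-th by the base point. Any neighborhood of $Z_0$ contains the
graph of $\pi_n$ for large $n$. For such $n$ we get
$\omega_{n+1}=\pi_n^*\omega_{n+1}=0$, which is a contradiction.
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

For convenience we repeat the statement to be proved.

\begin{mainagain}
Let $M$ be a grouplike monoid in $\cK_{/B}$. The following are equivalent.
\begin{enumerate}
\item $M$ is equivalent to a group in $\cK_{/B}$.
\item The underlying space of $M$ is of Mal'cev type.
\item The homomorphism $W(M)\to G(M)$ is a fiberwise homotopy equivalence.
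\end{enumerate}
\end{mainagain}

\subsection{The universal group of a monoid}

Let $M$ be a monoid. The free monoid functor gives a simplicial monoid
$W_\bullet$, augmented over $M$, with
\[
W_n=T(A_n),\qquad A_n=T^n(M).
\]
Its underlying simplicial space has an extra degeneracy. So if we put
$W(M)=|W_\bullet|$, then the homomorphism $W(M)\to M$ is an equivalence. A
homomorphism $T(A)\to T(A')$ extends uniquely to a homomorphism
$F(A)\to F(A')$. Hence the groups $G_n=F(A_n)$ form a simplicial group which
receives a homomorphism from $W_\bullet$. We put $G(M)=|G_\bullet|$.

The theorem will follow from two propositions. The first treats one free group
at a time.

\begin{proposition}
\label{tree}
Let $M$ be a grouplike monoid and let $A\to M$ be any map, through which $T(A)$
acts on $M$ by right multiplication. Then the map
\[
M\to C(M,A,F(A)),\qquad x\mapsto(x,1),
\]
is a Mal'cev equivalence.
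\end{proposition}

\begin{proposition}
\label{universal}
For every grouplike monoid $M$, the homomorphism $W(M)\to G(M)$ is a Mal'cev
equivalence.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Condition 3 implies condition 1, and condition 1 implies condition 2 because
groups are Mal'cev spaces. Assume condition 2. Then $W(M)\simeq M$ and $G(M)$
are both local. By Proposition~\ref{universal} and Lemma~\ref{formal}, the map
$W(M)\to G(M)$ is an equivalence.
\end{proof}

\begin{corollary}
A grouplike monoid is equivalent to a group if its underlying space is
equivalent to the homotopy limit of a diagram of groups and arbitrary
continuous maps. Moreover the inclusion of groups into grouplike monoids of
Mal'cev type becomes an equivalence of categories when the equivalences are
inverted.
\end{corollary}

\begin{proof}
The proof just given used only that $M$ is local, so the first statement
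follows from Lemma~\ref{formal}. For the second, the functor $G(-)$ is an
inverse. Indeed we have the natural equivalences $M\leftarrow W(M)\to G(M)$.
When $M$ is a group, $W(M)\to M$ factors through a natural homomorphism of
groups $G(M)\to M$, which is then an equivalence.
\end{proof}

\subsection{Proof of Proposition~\ref{tree}}

Write $C=C(M,A,F(A))$. As a set, the fiber of $C$ over $b\in B$ is obtained
from the Cayley tree of the free group on $A_b$ by placing a copy of $M_b$ over
each point. We will filter $C$ by the balls of this tree.

Consider the map
\[
\sigma\colon M\times A\to M\times A,\qquad\sigma(x,a)=(xa,a).
\]
Since $M$ is grouplike, $\sigma$ is a homotopy equivalence {\em over $A$}, with
inverse $(x,a)\mapsto(x\nu(a),a)$. Let $Z$ be its mapping cylinder, in which
$(x,a,0)$ is identified with $\sigma(x,a)$. This is a space over $A$. Its two
ends $Z^0$ and $Z^1$ are copies of $M\times A$, the target and the source of
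$\sigma$ respectively. Both are strong deformation retracts of $Z$ over $A$.
For $Z^1$ this is the standard property of the mapping cylinder of a homotopy
equivalence, whose proof by explicit formulas applies over any base. There is a
map
\[
\theta\colon Z\times F(A)\to C,\qquad\theta((x,a,t),s)=(x,a,s,t).
\]
It sends $((x,a),s)$ to $(x,s)$ on the end $Z^0$, and to $(x,as)$ on the end
$Z^1$.

Let $Z_+$ and $Z_-$ be two copies of $Z$, lying over $A$ and $A^{-1}$
respectively. Put $E_0=M$, and for $k\geq1$ put
\[
E_k=(Z_+\sqcup Z_-)\times V_{k-1}.
\]
This is a space over $V_k$. Define $\chi_k\colon E_k\to C$ by
$\chi_0(x)=(x,1)$ and, for $z$ lying over $a^{\pm1}$, by
\[
\chi_k(z,w)=
\begin{cases}
\theta(z,[w]) & \text{if } z\in Z_+,\\
\theta(z,a^{-1}[w]) & \text{if } z\in Z_-.
\end{cases}
\]
We call $Z^0\subset Z_+$ and $Z^1\subset Z_-$ the {\em inner} ends, and the
other two the {\em outer} ends. For either sign, $\chi_k$ sends a point
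$((x,a),w)$ of the inner end to $(x,[w])$, and a point $((x,a),w)$ of the outer
end to $(x,a^{\pm1}[w])$.

Let $C_k\subset C$ be the union of the images of $\chi_0,\dots,\chi_k$, with
the final topology for these maps. As a set it is the part of $C$ over the
balls of radius $k$. We have $C_0=M$. The space $C$ has the final topology for
the maps from $M\times V_k$ and $M\times A\times V_k\times I$, since products
preserve quotient maps. Each of these maps factors through some $\chi_l$.
Therefore $C=\varinjlim C_k$.

For $k\geq1$ let $R_k\subset E_k$ be the inner end. For $1\leq i<k$ let
$R_i\subset E_k$ be the part lying over those words whose $i$-th and $(i+1)$-st
letters are inverse to each other. Let $S_k=R_1\cup\dots\cup R_k$, with the
quotient topology from $\coprod_iR_i$.

\begin{lemma}
\label{pushout}
The map $\chi_k$ restricts to a continuous map $S_k\to C_{k-1}$, and
$C_k=C_{k-1}\cup_{S_k}E_k$.
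\end{lemma}

\begin{proof}
We check continuity on each $R_i$. On $R_k$ the map $\chi_k$ factors through
the outer end of $E_{k-1}$, or through $E_0$ if $k=1$. On $R_i$ with
$2\leq i<k$ it factors through $E_{k-2}$, by deleting the two cancelling
letters. On $R_1$, for $k\geq2$, it factors through $E_{k-1}$. Indeed, if
$z\in Z$ lies over $a$ and $z_\pm$ are its copies in $Z_\pm$, then
\[
\chi_k(z_+,a^{-1}w)=\chi_{k-1}(z_-,w),\qquad
\chi_k(z_-,aw)=\chi_{k-1}(z_+,w).
\]

The complement of $S_k$ consists of the points which lie over reduced words and
are not in the inner end. By the normal form for free groups, $\chi_k$ maps
this complement bijectively onto the part of $C$ over the vertices of length
$k$ and over the open edges which join them to vertices of length $k-1$. That
part is $C_k\setminus C_{k-1}$. So the square is a pushout of sets. The two
topologies agree, since both are final for $\chi_0,\dots,\chi_k$.
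\end{proof}

\begin{lemma}
\label{cell}
The map $S_k\to E_k$ is an equivalence and a Mal'cev cofibration.
\end{lemma}

\begin{proof}
The strong deformation retractions of $Z$ give a strong deformation retraction
of $E_k$ onto $R_k$ over $V_k$. It preserves each $R_i$, so it also defines a
strong deformation retraction of $S_k$ onto $R_k$. This proves the first
statement.

For the second we may treat separately the summands of $E_k$ given by the $2^k$
choices of signs. Such a summand lies over a copy of $A^k$, with coordinates
$a_1,\dots,a_k$, and its factor $Z$ lies over the coordinate $a_1$. For $i<k$
the part of $R_i$ in this summand is empty if the $i$-th and $(i+1)$-st signs
agree, and we omit these indices. Otherwise it is the locus $a_i=a_{i+1}$. This
locus is the image of the idempotent $r_i$ which replaces $a_{i+1}$ by $a_i$
and leaves everything else unchanged. Let $r_k$ be the retraction onto $R_k$
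from the previous paragraph.

If $i<j<k$, then $r_j$ changes neither $a_i$ nor $a_{i+1}$. The map $r_k$
changes none of the $a_i$. Thus $r_j(R_i)\subset R_i$ for all $i<j$, and
Lemma~\ref{retracts} applies.
\end{proof}

By Lemmas~\ref{pushout} and~\ref{cell}, the map $M=C_0\to\varinjlim C_k=C$ is a
countable composite of pushouts of maps which are both Mal'cev cofibrations and
Mal'cev equivalences. Proposition~\ref{tree} now follows from
Lemma~\ref{formal}. \qed

\subsection{Proof of Proposition~\ref{universal}}

Write $W=W(M)$ and $G=G(M)$. Each $W_n=T(A_n)$ acts on $M$ through the
augmentation. By Proposition~\ref{tree} and Lemma~\ref{bar}, the maps
\[
M\to\BAR(M,W_n,G_n),\qquad x\mapsto(x,1),
\]
are Mal'cev equivalences. They form a map of simplicial spaces whose source is
constant. Geometric realization preserves finite products and colimits, so the
realization of the target is $\BAR(M,W,G)$. By Proposition~\ref{realization},
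the map $M\to\BAR(M,W,G)$ is a Mal'cev equivalence.

Now consider the commutative diagram
\[
\begin{array}{ccccc}
W & \longrightarrow & \BAR(W,W,G) & \longrightarrow & G\\[2pt]
\big\downarrow & & \big\downarrow & & \\[2pt]
M & \longrightarrow & \BAR(M,W,G). & &
\end{array}
\]
The vertical maps and the upper right hand map are equivalences, and we have
just shown that the lower map is a Mal'cev equivalence. By the two out of three
property, the composite of the upper row is a Mal'cev equivalence. This
composite is the homomorphism $W\to G$. \qed

\end{document}
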